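\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cube}{\{-1,1\}^R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title{Transport Analysis for Unrelated-Machine Weighted Completion Time:
\texorpdfstring{$1.07$}{1.07}-Hardness and a
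\texorpdfstring{$1.147$}{1.147} Configuration-LP Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the last decade, the approximation ratio for total weighted completion
time on unrelated machines has fallen from $3/2$ to $1.3168+\varepsilon$.
Little is known about how far it can fall. The problem is APX-hard, and the
configuration LP, on which the latest algorithms are based, has integrality
gap at least $1.08$.

We prove that it is Unique-Games-hard to approximate the problem within any
factor below $(13+\sqrt{17})/16=1.0701\ldots$. With the recently announced
proof of the Unique Games Conjecture, this is NP-hardness. The bound holds
even if there are only two job weights and every finite processing time
equals the weight of its job. The reduction places a large job at each point
of a hypercube and lets it move by one step. Such moves can fill a coordinate
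half-cube, while any other large-scale imbalance they create also reveals a
coordinate.

We further raise the lower bound on the configuration-LP gap to
$148/129=1.1472\ldots$, using instances with twelve machines. No proof uses
computer assistance.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of $R\|\sum_j w_jC_j$ consists of a set $J$ of jobs and a set $M$
of machines. Job $j$ has weight $w_j>0$ and needs time $p_{ij}\in(0,\infty]$
on machine $i$. It is \emph{eligible} on $i$ if $p_{ij}$ is finite. A schedule
runs each job without interruption on a machine where it is eligible, and
each machine runs one job at a time. The goal is to minimize $\sum_j w_jC_j$,
where $C_j$ is the time at which job $j$ finishes. Once the jobs are assigned,
the rule of \citet{Smith1956} sequences them optimally, so we identify a
schedule with its assignment.

The approximability of this problem appears in the list of open scheduling
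problems of \citet{SchuurmanWoeginger1999}. Independent rounding gives the
ratio $3/2$ \citep{Skutella2001,SchulzSkutella2002}.
\citet{BansalSrinivasanSvensson2021} went below $3/2$, and stronger dependent
rounding schemes followed \citep{ImShadloo2020,ImLi2023,Harris2025}.
\citet{Li2025} reached $1.36+\varepsilon$ by rounding the configuration LP
iteratively, and \citet{TongXu2026} sharpened the analysis of that rounding to
$1.3168+\varepsilon$.

The lower bounds have not kept pace. The problem is APX-hard
\citep{HoogeveenSchuurmanWoeginger2001,Skutella2001}, which excludes an
approximation scheme but leaves room for ratios very close to $1$.
\citet{KalaitzisSvenssonTarnawski2017} showed that the configuration LP has
integrality gap at least $1.08$. Two questions thus remain about this sequence
of algorithms: where must any polynomial-time algorithm stop, and where must
the configuration LP stop? We give new lower bounds for both.

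\subsection{Main results and contributions}

Let
\[
\alpha^\star:=\frac{13+\sqrt{17}}{16}=1.07019\ldots.
\]

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, it is Unique-Games-hard to approximate
$R\|\sum_j w_jC_j$ within the factor $\alpha^\star-\varepsilon$. This holds
even if $p_{ij}\in\{w_j,\infty\}$ for all $i,j$ and the weights take only two
values.
\end{theorem}

A proof of the Unique Games Conjecture of \citet{Khot2002} was announced in
September 2026 \citep{OpenAI2026}. Given that result, the hardness in
Theorem~\ref{thm:main} is NP-hardness. Our reduction does not depend on it.
We are not aware of an earlier explicit inapproximability constant for
$R\|\sum_j w_jC_j$. The instances in Theorem~\ref{thm:main} belong to the
class for which \citet{KalaitzisSvenssonTarnawski2017} obtained the ratio
$(1+\sqrt2)/2+\varepsilon$. The best ratio for that class therefore lies
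between $1.0701$ and $1.2072$, unless $\mathrm P=\mathrm{NP}$.

The second result is unconditional.

\begin{theorem}\label{thm:gap}
The integrality gap of the configuration LP for $R\|\sum_j w_jC_j$ is at least
$148/129>1.147$, even on instances with twelve machines and two job weights.
\end{theorem}

Hence no analysis that compares the schedule with the configuration LP, as
those of \citet{Li2025} and \citet{TongXu2026} do, can prove a ratio below
$1.147$, whatever rounding it uses.

The instances for Theorem~\ref{thm:main} have $2N$ machines, $N$ large jobs of
size $1$, and many tiny jobs of total size about $\ell N$, where $\ell<1$ is a
constant. Each tiny job is eligible on a pair of machines. The pair is
\emph{in conflict} if both machines hold a large job. Without conflicts, half
of the machines can have load $1$ and the other half load $\ell$. If the large
jobs are placed without regard to the pairs, a quarter of the pairs are in
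conflict, and the loads become $1+\ell/4$ and $3\ell/4$. The ratio of the two
costs is
\begin{equation}\label{eq:Gamma}
\Gamma(\ell):=\frac{2+\ell/2+5\ell^2/8}{2+\ell^2},
\end{equation}
whose maximum is $\alpha^\star$.

The difficulty is to make these two situations hard to tell apart. Avoiding
conflicts is a cut problem. For an unconstrained cut problem, semidefinite
programming distinguishes a nearly perfect cut from a random one
\citep{GoemansWilliamson1995}. In a reduction based on hypercubes, this shows
up as the majority function, which cuts most pairs without singling out any
coordinate \citep{KKMO2007}.

We remove such solutions through the eligibility sets of the large jobs. One
large job starts at each point of $\cube$ and may change at most one
coordinate. All jobs can reach a half-cube $\{x:x_r=1\}$. They cannot gather
on the majority side, because one step changes $R^{-1/2}\sum_r x_r$ by only
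$2R^{-1/2}$. Lemma~\ref{lem:transport} gives the general statement: the jobs
can shift the mean of a bounded, smoothed function only if they move along
coordinates that influence it. As a result, nearly a quarter of the pairs are
in conflict whenever the underlying game has small value and the large jobs
occupy distinct machines.

The same instances give a bound for load balancing.

\begin{corollary}\label{cor:l2}
For every fixed $\varepsilon>0$, it is Unique-Games-hard to approximate the
minimum sum of squared machine loads within $9/8-\varepsilon$, even if
$p_{ij}\in\{p_j,\infty\}$ and the sizes $p_j$ take only two values.
\end{corollary}

\subsection{Related work and scope}

Instances made of a few large jobs and many tiny ones are the worst case for
list scheduling on identical machines \citep{KawaguchiKyan1986} and for the
rounding of \citet{KalaitzisSvenssonTarnawski2017}. LP solutions in which a
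machine takes either one large job or many small ones also underlie the
configuration-LP gap for makespan \citep{VerschaeWiese2014}. Both of our
constructions start from this pattern.

The closest hardness results concern allocation problems.
\citet{ChakrabartyGoel2010} encode variables by large items and constraints by
small items in their reduction for budgeted allocation, and we use the same
division of roles. \citet{Viswanathan2026} uses Unique Games to improve the
hardness of Nash social welfare, budgeted allocation and generalized
assignment. Our pairs of machines are drawn from a version of the Max-Cut test
of \citet{KKMO2007}. Applying hypercontractivity to discrete derivatives, as we
do in Lemma~\ref{lem:transport}, is an idea of \citet{KahnKalaiLinial1988}.
What we add is the one-step eligibility structure and the decoding of labels
from the directions in which the jobs move.

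Both theorems also apply when weights may depend on the machine, since that
model contains ours. \citet{HarrisLiRajuValieva2026} report the ratio $1.387$
for it. We do not give a new algorithm for either model.

\paragraph{Organization.}
Section~\ref{sec:tools} states the definitions and the two results that we
import. Section~\ref{sec:transport} constructs and analyzes the reduction, and
proves Theorem~\ref{thm:main} and Corollary~\ref{cor:l2}.
Section~\ref{sec:gap} proves Theorem~\ref{thm:gap} and can be read directly
after Section~\ref{sec:lp}. Section~\ref{sec:conclusion} discusses what
remains open.

\section{The scheduling and Unique Games framework}\label{sec:tools}

\subsection{Uniform Smith ratios and the configuration LP}\label{sec:lp}

For a set $f$ of jobs eligible on machine $i$, let $\cost_i(f)$ be the least
total weighted completion time of $f$ on $i$. In all our instances, each
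machine $i$ has a number $\kappa_i>0$ such that
$p_{ij}\in\{\kappa_iw_j,\infty\}$. In any order without idle time, each job
$j$ then contributes $\kappa_iw_j^2$, and each pair $\{j,j'\}$ contributes
$\kappa_iw_jw_{j'}$. Therefore
\begin{equation}\label{eq:cost}
\cost_i(f)=\frac{\kappa_i}{2}
\Biggl[\Bigl(\sum_{j\in f}w_j\Bigr)^2+\sum_{j\in f}w_j^2\Biggr].
\end{equation}

The configuration LP \citep{SviridenkoWiese2013} has a variable $y_{if}\ge0$
for every machine $i$ and every set $f$ of jobs eligible on $i$. It is
\[
\min\ \sum_{i,f}y_{if}\cost_i(f)
\quad\text{subject to}\quad
\sum_f y_{if}=1\ \ (i\in M),
\qquad
\sum_i\sum_{f\ni j}y_{if}=1\ \ (j\in J).
\]
We write $\LP$ for its value and $\OPT$ for the cost of an optimal schedule.
The integrality gap is the supremum of $\OPT/\LP$ over all instances.

\subsection{Unique Games}

A \emph{unique game} $\cG$ consists of a bipartite multigraph $(U,V,E)$ without
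isolated vertices, a label set $[R]=\{1,\ldots,R\}$, and a permutation $\pi_e$
of $[R]$ for every $e\in E$. A labeling $\lambda:U\cup V\to[R]$
\emph{satisfies} the edge $e=(u,v)$ if $\pi_e(\lambda(v))=\lambda(u)$. The
value $\val(\cG)$ is the largest fraction of edges satisfied by one labeling.

For $\eta\in(0,1/2)$, let $\UG(\eta,R)$ be the following promise problem. The
input is a unique game with $R$ labels in which all vertices of $V$ have the
same degree. The task is to decide whether $\val(\cG)\ge1-\eta$ or
$\val(\cG)\le\eta$. We call a problem \emph{Unique-Games-hard} if there is an
$\eta$ such that, for every fixed $R$, the problem $\UG(\eta,R)$ reduces to it
in polynomial time.

\begin{theorem}[Unique Games]\label{thm:ug}
For every $\eta\in(0,1/2)$ there is an $R$ such that $\UG(\eta,R)$ is NP-hard.
\end{theorem}

This is the conjecture of \citet{Khot2002}, whose proof is announced in
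\citet{OpenAI2026}. By \citet[Section~3]{KhotRegev2008}, regularity on one side
can be assumed without loss of generality. The two sides are interchangeable
because the constraints are permutations. Theorem~\ref{thm:ug} is needed only
to turn Unique-Games-hardness into NP-hardness.

\subsection{The inherited hypercontractive inequality}

Expectations and norms on $\cube$ refer to the uniform distribution. Every
$g:\cube\to\mathbb R$ has an expansion
$g(x)=\sum_{S\subseteq[R]}\widehat g(S)x^S$, where $x^S=\prod_{r\in S}x_r$, and
$\|g\|_2^2=\sum_S\widehat g(S)^2$. Let $x^{\oplus r}$ be $x$ with coordinate
$r$ negated, and put
\[
D_rg(x):=\frac{g(x)-g(x^{\oplus r})}{2}=\sum_{S\ni r}\widehat g(S)x^S .
\]
For $\rho\in[0,1]$, a \emph{$\rho$-correlated copy} $y$ of $x$ is obtained by
negating each coordinate independently with probability $(1-\rho)/2$. If $x$
is uniform, then $(x,y)$ and $(y,x)$ have the same distribution. The noise
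operator is
\[
T_\rho g(x):=\E[g(y)\mid x]=\sum_S\rho^{|S|}\widehat g(S)x^S .
\]
The expansions show that $T_\rho$ commutes with $D_r$ and that
$T_\rho=T_{\sqrt\rho}\,T_{\sqrt\rho}$.

\begin{theorem}[Hypercontractivity]\label{thm:bonami}
Let $0<\rho\le1$ and $q=1+1/\rho$. Every $g:\cube\to\mathbb R$ satisfies
$\|T_{\sqrt\rho}\,g\|_q\le\|g\|_2$.
\end{theorem}

Theorem~\ref{thm:bonami} is due to \citet{Bonami1970}; see also
\citet[Chapters~9 and~10]{ODonnell2014}.

\section{Transport analysis}\label{sec:transport}

The proof of Theorem~\ref{thm:main} has five parts.
Section~\ref{sec:instance} builds a scheduling instance from a unique game and
states the two bounds on machine loads that we need.
Section~\ref{sec:complete} turns a good labeling into a cheap schedule.
Section~\ref{sec:balance} shows that, if the game has small value, the large
jobs are evenly spread in every schedule. Section~\ref{sec:master} shows that
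an even spread forces a high cost. Section~\ref{sec:global} chooses the
parameters.

\subsection{The scheduling instance and the target inequalities}
\label{sec:instance}

Fix rational constants $\ell,\rho\in(0,1)$ and $\eta\in(0,1/2)$, and put
\[
\theta:=\frac{1-\rho}{2(1+\rho)}\in\Bigl(0,\frac12\Bigr).
\]
Let $\cG$ be an instance of $\UG(\eta,R)$ and let $N:=|V|\,2^R$. Every job
below has a \emph{size}, which is both its weight and its processing time on
each machine where it is eligible.

\subsubsection{Machines and jobs}

The machine set is
\[
M:=V\times\cube\times\{1,2\},\qquad |M|=2N .
\]
For every $(v,x)\in V\times\cube$ there is a \emph{large job} of size $1$. It
is eligible on the machines $(v,y,c)$ with
$y\in\{x,x^{\oplus1},\ldots,x^{\oplus R}\}$ and $c\in\{1,2\}$. Thus there are
$N$ large jobs.

For $u\in U$ and $z\in\cube$, let $\cK(u,z)$ be the distribution of the machine
$(v,x,c)$ chosen as follows.
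\begin{enumerate}[nosep]
\item Choose an edge $e=(u,v)$ uniformly among the edges at $u$.
\item Let $x$ be a $\rho$-correlated copy of $z\circ\pi_e$, where
$(z\circ\pi_e)_r:=z_{\pi_e(r)}$.
\item Choose $c\in\{1,2\}$ uniformly.
\end{enumerate}
Now draw an \emph{outcome} $\omega=(u,z,i,i')$. Here $u$ is the endpoint in $U$
of a uniformly random edge and $z\in\cube$ is independent and uniform. Given
$(u,z)$, the machines $i\sim\cK(u,z)$ and $i'\sim\cK(u,-z)$ are independent.
This distribution has two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:uniform} The machine $i$ is uniform on $M$. Indeed, the edge used
to draw it is uniform on $E$, all vertices of $V$ have the same degree, and
$(x,c)$ is uniform given the edge.
\item\label{p:symmetric} The triples $(u,z,i)$ and $(u,-z,i')$ have the same
distribution.
\end{enumerate}

Let $\Omega$ be the set of outcomes of positive probability and let
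$\delta:=\eta/|\Omega|$. For each $\omega=(u,z,i,i')\in\Omega$, create
$\lceil \ell N\Pr[\omega]/\delta\rceil$ \emph{small jobs} of size $\delta$,
eligible on $i$ and $i'$ only. These two machines may coincide. The small jobs
of $\omega$ have total size between $\ell N\Pr[\omega]$ and
$\ell N\Pr[\omega]+\delta$.

We have $|\Omega|\le|U|\,2^R(2N)^2$, and there are at most $N/\delta+|\Omega|$
small jobs. For fixed $\ell,\rho,\eta,R$, the instance can therefore be built
in polynomial time.

\subsubsection{Squared loads and the target inequalities}

For a schedule, let $L_k$ be the total size of the jobs on machine $k$, and let
\[
\Lambda:=\frac1N\sum_{k\in M}L_k^2 .
\]
The small jobs have total size at most $\ell N+\eta\le2N$, and $\delta\le\eta$.
Hence $N\le\sum_jw_j^2\le(1+2\eta)N$. By \eqref{eq:cost}, the cost of the
schedule satisfies
\begin{equation}\label{eq:cost-lambda}
\frac N2\,(\Lambda+1)\ \le\ \sum_jw_jC_j\ \le\ \frac N2\,(\Lambda+1+2\eta).
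\end{equation}
It therefore suffices to control $\Lambda$.

\begin{theorem}[Load gap]\label{thm:loads}
The instance built from $\cG$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\val(\cG)\ge1-\eta$, then some schedule has
$\Lambda\le1+\ell^2+(1-\rho)+7\eta$.
\item If $\val(\cG)\le\eta$, then every schedule has
\[
\Lambda\ge1+\frac\ell2+\frac{5\ell^2}{8}-\frac{\eta^\theta}{\sqrt{1-\rho}} .
\]
\end{enumerate}
\end{theorem}

The main term in (b) equals $(1+\ell/4)^2+(3\ell/4)^2$. It corresponds to a
schedule that ignores the game and puts each large job $(v,x)$ on machine
$(v,x,1)$. Part (b) says that this placement is essentially optimal.

\subsection{An upper bound from a good labeling}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:loads}\textup{(a)}]
Let $\lambda$ satisfy at least a $1-\eta$ fraction of the edges. Assign the
large job $(v,x)$ to machine $(v,x,1)$ if $x_{\lambda(v)}=1$, and to machine
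$(v,x^{\oplus\lambda(v)},2)$ otherwise. Each of the $N$ machines in
\[
H:=\{(v,x,c):x_{\lambda(v)}=1\}
\]
receives exactly one large job, and no other machine receives any. Assign the
small jobs of the outcome $(u,z,i,i')$ to $i$ if $z_{\lambda(u)}=-1$, and to
$i'$ otherwise.

For a machine $k$, let
\[
t_k:=\Pr[z_{\lambda(u)}=-1\mid i=k]\in[0,1].
\]
By \ref{p:symmetric} and \ref{p:uniform}, the jobs of a random outcome are sent
to $k$ with probability
\[
2\Pr[i=k,\ z_{\lambda(u)}=-1]=\frac{t_k}{N}.
\]
In particular, $\sum_kt_k=N$.

Next we bound the part of this sum that lies in $H$. The edge $e=(u,v)$ used to
draw $i=(v,x,c)$ is uniform and independent of $z$. It is violated with
probability at most $\eta$. If it is satisfied, then
$(z\circ\pi_e)_{\lambda(v)}=z_{\lambda(u)}$, so $x_{\lambda(v)}$ differs from
$z_{\lambda(u)}$ with probability $(1-\rho)/2$. Consequently,
\[
\sum_{k\in H}t_k
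=2N\Pr[i\in H,\ z_{\lambda(u)}=-1]
\le N\Bigl(\eta+\frac{1-\rho}{2}\Bigr).
\]

If the small jobs of every outcome $\omega$ had total size exactly
$\ell N\Pr[\omega]$, the load of $k$ would be
$L_k^\circ:=\mathbf 1\{k\in H\}+\ell t_k\le2$. Since $t_k^2\le t_k$ and
$\ell<1$,
\[
\sum_k(L_k^\circ)^2
=N+2\ell\sum_{k\in H}t_k+\ell^2\sum_kt_k^2
\le N\bigl(1+\ell^2+(1-\rho)+2\eta\bigr).
\]
The actual loads satisfy $L_k\ge L_k^\circ$ and
$\sum_k(L_k-L_k^\circ)\le\delta|\Omega|=\eta$. Their sum of squares is
therefore larger by at most $4\eta+\eta^2\le5\eta N$.
\end{proof}

\subsection{A transport bound on the large jobs}\label{sec:balance}

From here until Section~\ref{sec:global}, fix an arbitrary schedule. Let $n_k$
be the number of large jobs on machine $k$, and define
\[
\overline n(u,z):=\E_{k\sim\cK(u,z)}[n_k],
\qquad
\Delta:=\E_{u,z}\Bigl|\overline n(u,z)-\frac12\Bigr|,
\]
where $(u,z)$ is distributed as in a random outcome. By \ref{p:uniform}, the
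mean of $\overline n$ is $1/2$. We call $\Delta$ the \emph{imbalance} of the
schedule. We first study one hypercube and then bound $\Delta$ in terms of the
value of the game.

\subsubsection{A one-step bound for one hypercube}

A map $\phi:\cube\to\cube$ is a \emph{one-step map} if $\phi(x)$ differs from
$x$ in at most one coordinate, for every $x$. For such a map and for a function
$s:\cube\to[-1,1]$, define
\[
a_r(\phi):=\Pr_x[\phi(x)=x^{\oplus r}],
\qquad
b_r(s):=(1-\rho)\sum_{S\ni r}\rho^{|S|}\,\widehat s(S)^2 .
\]
The first number is the fraction of points that move in direction $r$. The
second is a normalized influence of coordinate $r$ on a smoothed version of
$s$. Both are nonnegative, and
\begin{equation}\label{eq:subprob}
\sum_ra_r(\phi)\le1,
\qquad
\sum_rb_r(s)\le1 .
\end{equation}
The first inequality holds because the events are disjoint. For the second,
note that $d\rho^d\le\rho+\cdots+\rho^d\le1/(1-\rho)$ for every integer
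$d\ge1$, so
\[
\sum_rb_r(s)=(1-\rho)\sum_S|S|\rho^{|S|}\widehat s(S)^2\le\|s\|_2^2\le1 .
\]

\begin{lemma}[One-step transport bound]\label{lem:transport}
Let $\phi$ be a one-step map, let $s:\cube\to[-1,1]$, and let $g=T_\rho s$.
Then
\[
\E_x\bigl|g(\phi(x))-g(x)\bigr|
\le
\frac{2}{\sqrt{1-\rho}}
\Bigl(\sum_{r=1}^Ra_r(\phi)\,b_r(s)\Bigr)^{\theta}.
\]
\end{lemma}

\begin{proof}
Write $a_r=a_r(\phi)$ and $b_r=b_r(s)$. Let $q=1+1/\rho$, so that
$1-1/q=1/2+\theta$. Theorem~\ref{thm:bonami}, applied to $D_rT_{\sqrt\rho}\,s$,
gives
\[
\|D_rg\|_q
=\|T_{\sqrt\rho}\,D_rT_{\sqrt\rho}\,s\|_q
\le\|D_rT_{\sqrt\rho}\,s\|_2
=\sqrt{\frac{b_r}{1-\rho}} .
\]
On the set $A_r:=\{x:\phi(x)=x^{\oplus r}\}$ we have
$|g(\phi(x))-g(x)|=2|D_rg(x)|$. Outside these sets the difference is zero.
H\"older's inequality on the hypercube yields
\[
\E_x\bigl|g(\phi(x))-g(x)\bigr|
=2\sum_r\E\bigl[\mathbf 1_{A_r}|D_rg|\bigr]
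\le2\sum_ra_r^{1-1/q}\|D_rg\|_q
\le\frac{2}{\sqrt{1-\rho}}\sum_ra_r^{1/2+\theta}b_r^{1/2}.
\]
The numbers $\theta$, $1/2$ and $1/2-\theta$ are positive and sum to $1$. A
second application of H\"older's inequality, now to the sum over $r$, gives
\[
\sum_ra_r^{1/2+\theta}b_r^{1/2}
=\sum_r(a_rb_r)^{\theta}\,a_r^{1/2}\,b_r^{1/2-\theta}
\le
\Bigl(\sum_ra_rb_r\Bigr)^{\theta}
\Bigl(\sum_ra_r\Bigr)^{1/2}
\Bigl(\sum_rb_r\Bigr)^{1/2-\theta}.
\]
The last two factors are at most $1$ by \eqref{eq:subprob}.
\end{proof}

Neither the constant nor the exponent in Lemma~\ref{lem:transport} depends on
$R$. This matters because $R$ is chosen after $\eta$ in Theorem~\ref{thm:ug}.

\subsubsection{Decoding labels from the moves}

The sum $\sum_ra_rb_r$ can be read as the probability that two independently
chosen labels agree. This connects the schedule to the game.

\begin{lemma}[Imbalance bound]\label{lem:imbalance}
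Every schedule satisfies $\Delta\le\val(\cG)^{\theta}/\sqrt{1-\rho}$.
\end{lemma}

\begin{proof}
For $v\in V$, define $\phi_v$ by requiring that the large job $(v,x)$ is
assigned to one of the two machines $(v,\phi_v(x),c)$. The eligibility sets
make $\phi_v$ a one-step map. For any $g:\cube\to\mathbb R$, summing over jobs
instead of machines gives
$\sum_{x,c}g(x)\,n_{(v,x,c)}=\sum_xg(\phi_v(x))$. Hence
\begin{equation}\label{eq:push}
\E_{x,c}\Bigl[g(x)\Bigl(n_{(v,x,c)}-\frac12\Bigr)\Bigr]
=\frac12\,\E_x\bigl[g(\phi_v(x))-g(x)\bigr].
\end{equation}

For $u\in U$, let $s_u(z)=1$ if $\overline n(u,z)\ge1/2$, and let $s_u(z)=-1$
otherwise. For an edge $e=(u,v)$, define $s_e$ by
$s_e(z\circ\pi_e):=s_u(z)$. Coordinate $r$ of $z\circ\pi_e$ is coordinate
$\pi_e(r)$ of $z$, so
\begin{equation}\label{eq:relabel}
b_r(s_e)=b_{\pi_e(r)}(s_u).
\end{equation}

By the choice of $s_u$, a random outcome satisfies
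$\Delta=\E[s_u(z)(n_i-1/2)]$. Condition on the machine $i=(v,x,c)$ and on the
edge $e$ used to draw it. Then $z\circ\pi_e$ is a $\rho$-correlated copy of
$x$, so the conditional mean of $s_u(z)$ is $g_e(x)$, where $g_e:=T_\rho s_e$.
With $e=(u,v)$ uniform on $E$, we obtain
\begin{align*}
\Delta
&=\E_e\,\E_{x,c}\Bigl[g_e(x)\Bigl(n_{(v,x,c)}-\frac12\Bigr)\Bigr]
=\frac12\,\E_e\,\E_x\bigl[g_e(\phi_v(x))-g_e(x)\bigr]\\
&\le\frac{1}{\sqrt{1-\rho}}\,
\E_e\Biggl[\Bigl(\sum_ra_r(\phi_v)\,b_{\pi_e(r)}(s_u)\Bigr)^{\theta}\Biggr]
\le\frac{1}{\sqrt{1-\rho}}
\Bigl(\E_e\sum_ra_r(\phi_v)\,b_{\pi_e(r)}(s_u)\Bigr)^{\theta}.
\end{align*}
The second equality is \eqref{eq:push}. The first inequality uses
Lemma~\ref{lem:transport} and \eqref{eq:relabel}, and the second uses the
concavity of $t\mapsto t^\theta$.

Now label all vertices independently. Give $v\in V$ the label $r$ with
probability at least $a_r(\phi_v)$, and give $u\in U$ the label $r$ with
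probability at least $b_r(s_u)$. This is possible by \eqref{eq:subprob}. The
edge $e=(u,v)$ is then satisfied with probability at least
$\sum_ra_r(\phi_v)\,b_{\pi_e(r)}(s_u)$. The expected fraction of satisfied
edges is at most $\val(\cG)$, which proves the lemma.
\end{proof}

\subsection{Master inequality}\label{sec:master}

It remains to show that a small imbalance forces large loads. Call a machine
\emph{occupied} if it holds at least one large job. Write the number of
occupied machines as $(1-\xi)N$, where $\xi\ge0$. Thus $\xi>0$ exactly when
some machine holds several large jobs. Let
\[
\chi:=\Pr[\text{both $i$ and $i'$ are occupied}]
\]
be the conflict probability of a random outcome.

\begin{lemma}[Conflict bound]\label{lem:conflict}
Every schedule satisfies $\chi\ge\frac14-\frac\xi2-\Delta$.
\end{lemma}

\begin{proof}
Let $h(u,z)$ be the probability that a machine drawn from $\cK(u,z)$ is
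occupied, and let $d(u,z):=\max\{\frac12-h(u,z),0\}$. Then
$h\ge\frac12-d\ge0$. Since $i$ and $i'$ are independent given $(u,z)$,
\[
\chi=\E\bigl[h(u,z)\,h(u,-z)\bigr]
\ge\E\Bigl[\Bigl(\frac12-d(u,z)\Bigr)\Bigl(\frac12-d(u,-z)\Bigr)\Bigr]
\ge\frac14-\E[d(u,z)].
\]
We have $h\le\overline n$, and therefore
$d\le|\overline n-\frac12|+(\overline n-h)$. By \ref{p:uniform},
$\E[\overline n-h]=\frac12-\frac{1-\xi}{2}=\frac\xi2$. Hence
$\E[d]\le\Delta+\xi/2$.
\end{proof}

A schedule can thus reduce the conflicts by stacking large jobs. The next
theorem shows that stacking costs at least as much as it saves.

\begin{theorem}[Master inequality]\label{thm:master}
Every schedule satisfies
\[
\Lambda\ge1+\frac\ell2+\frac{5\ell^2}{8}-\Delta .
\]
\end{theorem}

\begin{proof}
Let $\beta:=1+\ell/4$ and $\gamma:=3\ell/4$. Then
\begin{equation}\label{eq:levels}
\beta-\gamma=1-\frac\ell2>0,
\qquad
\beta+\gamma=1+\ell .
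\end{equation}
Put $\tau_k:=\beta$ if machine $k$ is occupied, and $\tau_k:=\gamma$ otherwise.
The tangent bound $L_k^2\ge2\tau_kL_k-\tau_k^2$ gives
\begin{equation}\label{eq:tangent}
N\Lambda\ge2\sum_k\tau_kL_k-\sum_k\tau_k^2 .
\end{equation}

We evaluate the first sum job by job. Each large job lies on an occupied
machine and contributes $\beta$. Each small job contributes at least $\gamma$
times its size. It contributes $\beta$ times its size if both machines of its
outcome are occupied. The small jobs of $\omega$ have total size at least
$\ell N\Pr[\omega]$, so
\[
\sum_k\tau_kL_k\ge N\bigl(\beta+\ell\gamma+\ell(\beta-\gamma)\chi\bigr).
\]
There are $(1-\xi)N$ occupied machines and $(1+\xi)N$ other machines, so
\[
\sum_k\tau_k^2=N\bigl(\beta^2+\gamma^2-\xi(\beta^2-\gamma^2)\bigr).
\]
Substituting these two expressions and Lemma~\ref{lem:conflict} into
\eqref{eq:tangent} yields
\[
\Lambda\ge
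\Bigl[2\beta-\beta^2+2\ell\gamma-\gamma^2+\frac\ell2(\beta-\gamma)\Bigr]
+\xi(\beta-\gamma)(\beta+\gamma-\ell)
-2\ell(\beta-\gamma)\Delta .
\]
The bracket equals
\[
\Bigl(1-\frac{\ell^2}{16}\Bigr)+\frac{15\ell^2}{16}
+\Bigl(\frac\ell2-\frac{\ell^2}{4}\Bigr)
=1+\frac\ell2+\frac{5\ell^2}{8}.
\]
By \eqref{eq:levels}, the term containing $\xi$ is nonnegative, and
$2\ell(\beta-\gamma)=\ell(2-\ell)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loads}\textup{(b)}]
If $\val(\cG)\le\eta$, then Lemma~\ref{lem:imbalance} gives
$\Delta\le\eta^\theta/\sqrt{1-\rho}$ for every schedule. Now apply
Theorem~\ref{thm:master}.
\end{proof}

\subsection{From the load gap to the hardness factor}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:loads} and \eqref{eq:cost-lambda} give
\begin{align*}
\val(\cG)\ge1-\eta
&\quad\Longrightarrow\quad
\OPT\le\frac N2\bigl(2+\ell^2+(1-\rho)+9\eta\bigr),\\
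\val(\cG)\le\eta
&\quad\Longrightarrow\quad
\OPT\ge\frac N2\Bigl(2+\frac\ell2+\frac{5\ell^2}{8}
-\frac{\eta^\theta}{\sqrt{1-\rho}}\Bigr).
\end{align*}
If first $\eta\to0$ and then $\rho\to1$, the ratio of the second bound to the
first tends to the number $\Gamma(\ell)$ defined in \eqref{eq:Gamma}.

Let $\ell_\star:=(\sqrt{17}-3)/2\in(0,1)$, which satisfies
$\ell_\star^2=2-3\ell_\star$. Then
\[
\Gamma(\ell_\star)
=\frac{16+4\ell_\star+5\ell_\star^2}{16+8\ell_\star^2}
=\frac{26-11\ell_\star}{32-24\ell_\star}
=1+\frac{\ell_\star}{8}
=\alpha^\star .
\]
The third equality holds because
$(1+\ell_\star/8)(32-24\ell_\star)=32-20\ell_\star-3\ell_\star^2
=26-11\ell_\star$.

Given $\varepsilon>0$, choose a rational $\ell$ close to $\ell_\star$, then a
rational $\rho$ close to $1$, and finally a small rational $\eta$, so that the
ratio of the two bounds exceeds $\max\{1,\alpha^\star-\varepsilon\}$. These
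choices do not depend on $R$. For every fixed $R$, an
$(\alpha^\star-\varepsilon)$-approximation for the instance of
Section~\ref{sec:instance} then decides $\UG(\eta,R)$. That instance is built
in polynomial time, satisfies $p_{ij}\in\{w_j,\infty\}$, and has only the
weights $1$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l2}]
Use the same instance with $\ell=1/2$. The objective is now $N\Lambda$. If
first $\eta\to0$ and then $\rho\to1$, the two bounds of
Theorem~\ref{thm:loads} tend to $5/4$ and $45/32$. Their ratio is $9/8$.
\end{proof}

\section{A lower bound on the configuration-LP gap}\label{sec:gap}

The configuration LP chooses a separate distribution of job sets for each
machine, and it couples these distributions only through their marginals. One
machine may therefore give up all of its small jobs on the rare occasions when
it holds a large job, while a second machine receives these jobs as a light,
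constant load. In a real schedule the second machine would receive them all at
once. If that machine is slow, the difference is large.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $K$ be a positive integer and let $\delta:=1/(12K)$. There are six fast
machines $A_1,\ldots,A_6$, on which an eligible job $j$ takes time $w_j$, and
six slow machines $B_1,\ldots,B_6$, on which it takes time $8w_j$. One large
job of weight $1$ is eligible on exactly the fast machines. For each
$k\in\{1,\ldots,6\}$, there is a set $J_k$ of $6K$ small jobs of weight
$\delta$, eligible on $A_k$ and $B_k$ only. Each $J_k$ has total weight $1/2$.

\emph{The LP value.}
On $A_k$, give mass $1/6$ to the set consisting of the large job, and mass
$5/6$ to $J_k$. Split $J_k$ into six groups of $K$ jobs, and give mass $1/6$ to
each group on $B_k$. Every machine has total mass $1$. The large job is covered
with mass $6\cdot\frac16=1$, and every small job with mass
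$\frac56+\frac16=1$. This solution is feasible. Each group has weight $1/12$,
so \eqref{eq:cost} gives
\[
\LP\le6\Biggl[\frac16
+\frac56\cdot\frac12\Bigl(\frac14+\frac\delta2\Bigr)
+\frac82\Bigl(\frac1{144}+\frac\delta{12}\Bigr)\Biggr]
=\frac{43}{24}+\frac{13\delta}{4}.
\]

\emph{The optimum.}
Consider any schedule. Suppose that $A_k$ and $B_k$ together hold weight $W$,
of which $y$ is on $B_k$. The squared total weights in \eqref{eq:cost} then
contribute
\[
\frac12(W-y)^2+4y^2
=\frac49W^2+\frac92\Bigl(y-\frac W9\Bigr)^2
\ge\frac49W^2 .
\]
Five pairs have $W=1/2$, and the pair with the large job has $W=3/2$. The large
job contributes a further $1/2$ through the term $\sum_jw_j^2$ in
\eqref{eq:cost}. Hence
\[
\OPT\ge5\cdot\frac19+1+\frac12=\frac{37}{18}.
\]
As $K\to\infty$, the ratio of the two bounds tends to
$\frac{37}{18}\cdot\frac{24}{43}=\frac{148}{129}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

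We have proved two limits on approximation algorithms for $R\|\sum_jw_jC_j$.
Given Theorem~\ref{thm:ug}, no polynomial-time algorithm has a constant ratio
below $(13+\sqrt{17})/16$ unless $\mathrm P=\mathrm{NP}$. Unconditionally, no
algorithm has a ratio below $148/129$ relative to the configuration LP. Both
limits appear with two job weights and a single Smith ratio on each machine.

The hardness proof rests on the fact that eligibility is a hard constraint
which adds nothing to the objective. Restricting the large jobs to one step on
a hypercube keeps the coordinate solutions and excludes the majority-like
solutions that semidefinite rounding would exploit.

These results do not determine the approximability of the problem, and we do
not claim that either constant is optimal. In particular, we do not know
whether jobs of intermediate size, or several Smith ratios on one machine,
make the problem harder than $\alpha^\star$. It is also open whether a
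polynomial-time algorithm can have a ratio below $148/129$ on all instances.
By Theorem~\ref{thm:gap}, its analysis would need a lower bound on the optimum
that is stronger than the configuration LP.

\end{document}
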